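\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Autoequivalences of graded singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\def\Homb{\Hom^\bullet}
\def\Autb{\overline{\Aut}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\kk{\mathbf{k}}
\def\TT{\mathcal{T}}
\def\WW{\mathcal{W}}
\def\UU{\mathcal{U}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
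\def\LL{\mathbf{L}}
\def\x{\vec x}
\def\y{\vec y}

\begin{document}
\maketitle

\begin{abstract}
We determine the autoequivalences of the maximally graded singularity categories of invertible polynomials in two variables. All of them come from the shift and from the monodromy of the mirror family. Modulo the shift and the Serre functor, they form the mapping class group of a sphere with marked points. In any number of variables, we find all Brieskorn--Pham polynomials whose category has only finitely many autoequivalences up to shift.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $w\in\CC[x_1,\dots,x_n]$ be an invertible polynomial, and let $\TT_w$ be the singularity category of $\CC[x_1,\dots,x_n]/(w)$ with its maximal grading. Berglund--H\"ubsch mirror symmetry compares $\TT_w$ with the Fukaya--Seidel category of the transposed polynomial $f$. The polynomial $f$ moves in a family $\UU$, which consists of the polynomials with an isolated singularity that have the same weights and degree as $f$.

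According to a principle of Kontsevich (see \cite{Ho,ST}), loops in a mirror family should act by autoequivalences. It is usually much harder to decide whether they give all autoequivalences. For K3 surfaces, that question is the subject of Bridgeland's conjecture \cite{Br}. For singularities it takes the following form.

\begin{problem*}
Find the group $\Aut(\TT_w)$. Is it generated by the shift and the monodromy of the family $\UU$?
\end{problem*}

When $\TT_w$ is the derived category of a Dynkin quiver, the group was computed by Miyachi and Yekutieli \cite{MY}. When $\TT_w$ is the derived category of a tubular weighted projective line (see \cite{Ue,KLM}), it was computed by Lenzing and Meltzer \cite{LM}. These cases correspond to the simple and the simple elliptic singularities. We know of no earlier answer in general, even for $w=x^p+y^q$. There the Problem asks for the derived Picard group of the commutative $(p-1)\times(q-1)$ grid.

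\subsection{Main results}

We solve the Problem for $n=2$. There are three types of polynomials to consider. In each of them $f=u^\varepsilon v^\delta(u^P+v^Q)$, with the following values:
\[
\begin{array}{|l|c|c|c|}
\hline
\text{type} & w & (P,Q) & (\varepsilon,\delta)\\
\hline
\text{split} & x^p+y^q & (p,q) & (0,0)\\
\text{chain} & x^p+xy^q & (p,q-1) & (0,1)\\
\text{loop} & x^py+xy^q & (p-1,q-1) & (1,1)\\
\hline
\end{array}
\]
If $p=2$ or $q=2$, then $f$ has type $A$ or $D$ and the group is given in \cite{MY}. So we assume that $p,q\ge3$.

Write $P=mp'$ and $Q=mq'$ with $m=\gcd(P,Q)$. We give $u$ and $v$ the weights $q'$ and $p'$, so that $f$ has degree $N=mp'q'+\varepsilon q'+\delta p'$. The monodromy of the Milnor fibre $F=\{f=1\}$ is
\[
h(u,v)=(\zeta^{q'}u,\zeta^{p'}v),\qquad \zeta=e^{2\pi i/N}.
\]
Let $Z(h)$ be its centralizer in the mapping class group $\Mod(F)$, whose elements preserve the orientation and may permute the punctures.

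The weighted projective line $\mathbb{P}(q',p')$ has $o\le2$ orbifold points. Let $r$ be the number of zeros of $f$ on it that are not orbifold points. We denote by $M_{r,o}$ the mapping class group of a sphere with $r$ marked points that may be permuted and $o$ further points that are fixed. Finally, put $\Autb(\TT_w)=\Aut(\TT_w)/\langle[1]\rangle$.

\begin{Theorem}\label{thm1}
Let $w$ be of any of the three types, with $p,q\ge3$. There is an isomorphism $\Autb(\TT_w)\simeq Z(h)$ which takes the Serre functor $S$ to $h$. Every element of this group is induced by a loop in $\UU$, and there is a central extension
\[
1\to\ZZ/N\xrightarrow{\ S\ }\Autb(\TT_w)\to M_{r,o}\to1 .
\]
\end{Theorem}

For example, the derived Picard group of the $(p-1)\times(p-1)$ grid is a central extension of the mapping class group of the sphere with $p$ punctures.

Our second result concerns Brieskorn--Pham polynomials $w=x_1^{p_1}+\dots+x_n^{p_n}$, for which we write $\TT_{p_1,\dots,p_n}$. Exponents equal to $2$ do not affect the category, so we omit them.

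\begin{Theorem}\label{thm2}
Let $n\ge2$ and $p_1,\dots,p_n\ge3$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $p_n$ is coprime to all the other exponents, then
\[
\Autb(\TT_{p_1,\dots,p_n})\simeq\Autb(\TT_{p_1,\dots,p_{n-1}})\times\ZZ/p_n .
\]
\item The group $\Autb(\TT_{p_1,\dots,p_n})$ is finite if and only if the exponents are pairwise coprime, with the possible exception of one pair equal to $(3,3)$.
\end{enumerate}
\end{Theorem}

\begin{remark*}
The two theorems together compute the group whenever at most one pair of exponents has a common factor. For the remaining Brieskorn--Pham polynomials we prove that the group is infinite, but we do not compute it.
\end{remark*}

\subsection{Method of proof}

Mirror symmetry for $n=2$ gives a functor from $\TT_w$ to the Fukaya category of $F$. It takes every exceptional object to a simple closed curve. An autoequivalence $\Phi$ need not, a priori, be compatible with this functor. However, for an exceptional \emph{pair} the intersection number of the two curves is the dimension of a morphism space in $\TT_w$, and $\Phi$ preserves that dimension.

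We show that these numbers suffice to rebuild the surface. Starting from an explicit exceptional collection, we attach one band for each object. The position of the band is forced by the earlier objects that are orthogonal to the new one. This produces a mapping class $g_\Phi$, which commutes with $h$ because $\Phi$ commutes with $S$.

The arcs that cut the bands detect a full flag of subcategories of $\TT_w$. It follows that $g_\Phi$ determines $\Phi$ up to shift. Finally, all of $Z(h)$ is realized by moving the zeros of $f$.

\paragraph{Related work.}
The collections that we use are due to Futaki and Ueda \cite{FU} in the split case and to Kravets \cite{Kr} in the chain and loop cases. The idea of studying exceptional objects through their restrictions to a Calabi--Yau curve goes back to Kuleshov and Orlov \cite{KO}. Autoequivalences of Fukaya categories of surfaces were related to mapping classes by Opper \cite{Op} and by Auroux and Smith \cite{AS}. Fraser \cite{Fr} constructed an action of a braid group on $\gcd(p,q)$ strands on the cluster structure of the Grassmannian $\mathrm{Gr}(p,p+q)$, and conjectured a description of the cluster modular group in terms of it. Casals and Gao \cite{CG} realized such actions by loops of Legendrian torus links. The split case of Theorem~\ref{thm1} is an analogue of Fraser's conjecture for $\TT_w$. We make no claim about the cluster modular group itself.

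\section{Exceptional objects and curves}

In \S\ref{s:prelim} we fix the notation and describe the exceptional collections. In \S\ref{s:curves} we attach a curve to every exceptional object and establish the properties of this correspondence.

\subsection{Preliminaries}\label{s:prelim}

The maximal grading group $L$ is generated by the degrees $\x_i$ of the variables, subject to the condition that all monomials of $w$ have the same degree $\vec w$. We write $\kk$ for the residue field at the origin. In $\TT_w$ we have
\begin{equation}\label{eq:serre}
(\vec w)\simeq[2],\qquad S\simeq(-\x_1-\dots-\x_n)[n].
\end{equation}
The group $\Aut$ consists of the isomorphism classes of $\CC$-linear exact autoequivalences. All of them commute with $[1]$ and $S$. The categories $\TT_w$ in this paper are derived categories of triangular algebras, so all their autoequivalences are given by two-sided tilting complexes \cite{Ch}.

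We put $\Homb(E,E')=\bigoplus_i\Hom(E,E'[i])$. Two exceptional objects form an exceptional pair $(E,E')$ if $\Homb(E',E)=0$. The left mutation is
\[
\LL_EE'=\Cone\bigl(\Homb(E,E')\otimes E\to E'\bigr).
\]
If $E$ belongs to a full exceptional collection, then $SE$ belongs to a mutation of that collection \cite{Bo}.

Until Section~\ref{s:bp}, $w$ is as in Theorem~\ref{thm1} and $\TT=\TT_w$. Consider the rectangle $\Pi=\{1,\dots,p-1\}\times\{1,\dots,q-1\}$ and the index set
\[
I=\begin{cases}
\Pi&\text{in the split case},\\
\Pi\cup\{(i,0)\mid 0\le i\le p-1\}&\text{in the chain case},\\
\{0,\dots,p-1\}\times\{0,\dots,q-1\}&\text{in the loop case}.
\end{cases}
\]
Its cardinality is the Milnor number $\mu$ of $f$.

\begin{prop}[{\cite{FU}, \cite[\S3.2]{Kr}}]\label{p:collection}
The category $\TT$ has a full strong exceptional collection $(\Delta_a)_{a\in I}$ with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
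\item For $a\ne b$, the space $\Homb(\Delta_a,\Delta_b)$ is one-dimensional if $b\in\Pi$ and $b-a\in\{0,1\}^2$. Otherwise it is zero.
\item A composition of nonzero morphisms $\Delta_a\to\Delta_{a'}\to\Delta_b$ is nonzero whenever $\Hom(\Delta_a,\Delta_b)\ne0$.
\end{enumerate}
\end{prop}

For $(i,j)\in\Pi$, the object $\Delta_{ij}$ is a shift of $\kk(-(i-1)\x-(j-1)\y)$. The other objects are shifts of the structure sheaves of the coordinate axes or of their union. By \cite{FU}, the same statement holds for a Brieskorn--Pham polynomial in $n$ variables. In that case $I=\Pi$ is an $n$-dimensional box and all the objects are shifts of $\kk$.

\begin{lemma}\label{l:shift}
An autoequivalence that takes each member of one of these collections to a shift of itself is a shift functor.
\end{lemma}

\begin{proof}
The graph of nonzero morphisms is connected, so all members are shifted by the same amount. We may assume that this amount is zero. The autoequivalence is then induced by an automorphism of the endomorphism algebra of the collection which fixes the idempotents.

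The quiver of this algebra consists of the unit edges of $\Pi$ and of one pendant arrow for each index outside $\Pi$. The automorphism multiplies each arrow by a scalar. By Proposition~\ref{p:collection}(b), the two products of scalars around any unit square agree. So the scalars form a $1$-cocycle on a contractible complex. This cocycle is a coboundary, which means that the automorphism is inner.
\end{proof}

\subsection{Restriction to the Milnor fibre}\label{s:curves}

We replace $F$ by a compact surface with boundary when convenient. Isotopies are allowed to move the boundary. Homology has coefficients in $\ZZ/2$ unless stated otherwise, and $i(\,\cdot\,,\cdot\,)$ is the geometric intersection number. The Dehn twist along a curve $C$ is denoted by $\tau_C$.

Let $\WW$ be the derived wrapped Fukaya category of $F$ with its standard grading. Fix a distinguished basis of vanishing cycles $V_1,\dots,V_\mu$ for a Morsification of $f$ by a linear form. Their classes form a basis of $H_1(F;\ZZ)$, and $h=\tau_{V_1}\cdots\tau_{V_\mu}$ in $\Mod(F)$ \cite{AGV}. Let $\cB$ be the full $A_\infty$-subcategory on these curves, and let $\cA\subset\cB$ be its directed subcategory. We use four known results.

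\begin{enumerate}[label=(F\arabic*),itemsep=0.3ex]
\item\label{F1} There is an equivalence $\TT\simeq D^b(\cA)$ \cite{FU,HS}.
\item\label{F2} Poincar\'e duality lifts to a quasi-isomorphism of bimodules $\cB\simeq\cB^\vee[-1]$ \cite{Se2}.
\item\label{F3} Every indecomposable object of $\WW$ is a graded immersed arc, or a graded immersed closed curve with an indecomposable local system. The object determines the curve up to isotopy \cite[Theorem~4.3]{HKK} (see also \cite{AS}).
\item\label{F4} The spherical twist along a simple closed curve with a rank one local system acts on the underlying curves as the Dehn twist \cite[\S17]{Se1}.
\end{enumerate}

By \ref{F1}, the inclusion $\cA\subset\cB$ gives an exact functor $R\colon\TT\to\WW$. Consider the map of $\cA$-bimodules $\cB\to\cA^\vee[-1]$ given by \ref{F2}. Its restriction to $\cA$ is zero, because the Hochschild homology of a directed category is concentrated in degree $0$. It therefore induces a map $\cB/\cA\to\cA^\vee[-1]$, which is a quasi-isomorphism by Poincar\'e duality. Thus for all $E,E'\in\TT$ there is a long exact sequence
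\begin{equation}\label{eq:les}
\cdots\to\Hom^j(E,E')\xrightarrow{R}\Hom^j(RE,RE')\to\Hom^{1-j}(E',E)^\vee\to\cdots.
\end{equation}

\begin{prop}\label{p:curves}
For every exceptional object $E\in\TT$, the object $RE$ is a simple closed curve $c(E)$ with a rank one local system. Moreover:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every embedded essential arc $\alpha$, we have $\dim\Homb(\alpha,RE)=i(\alpha,c(E))$.
\item The assignment $E\mapsto[c(E)]$ extends to an isomorphism $K_0(\TT)/2\to H_1(F)$. It takes the form $\chi(E,E')+\chi(E',E)$ to the intersection form.
\item For an exceptional pair $(E,E')$, we have
\[
i(c(E),c(E'))=\dim\Homb(E,E'),\qquad c(\LL_EE')=\tau_{c(E)}\,c(E').
\]
\item $c(SE)=h\,c(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:les}, $\Homb(RE,RE)=\CC\oplus\CC[-1]$. So $RE$ is indecomposable and \ref{F3} applies. It is not an arc, because arcs have infinite-dimensional endomorphism spaces in $\WW$. A primitive closed curve in minimal position has no bigons. If it has $d$ double points and carries an indecomposable local system of rank $e$, its graded endomorphism space has dimension $2e+2de^2$. Hence $e=1$ and $d=0$.

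(a) This also follows from the absence of bigons. For the same reason, the morphism space between two non-isotopic simple closed curves with rank one local systems has dimension equal to their intersection number.

(b) The parity of $\dim\Homb(\alpha,RE)$ is additive in $E$. By (a) and duality between arcs and closed curves, this defines the required homomorphism. It takes the basis given by the objects of $\cA$ to the basis $([V_s])$. The statement about forms follows by taking Euler characteristics in \eqref{eq:les}.

(c) The classes of $E$ and $E'$ differ modulo $2$, since $\chi(E,E)=1$ and $\chi(E',E)=0$. So the two curves are not isotopic. By \eqref{eq:les}, $R$ is bijective on $\Homb(E,E')$, which gives the first formula. It also shows that $R\LL_EE'$ is the spherical twist of $RE'$ along $RE$, and \ref{F4} gives the second formula.

(d) For $X\in\WW$, let $R^!X\in\TT$ represent the functor $\Hom(R(-),X)$. Filtering $R^!X$ by the objects of $\cA$ identifies the cone of the counit $RR^!X\to X$ with the iterated spherical twist $T_{V_1}\cdots T_{V_\mu}X$ (see \cite[\S5]{Se1}). Since $\cB/\cA\simeq\cA^\vee[-1]$, the cone of the unit $E\to R^!RE$ is $SE[-1]$. The composition $RE\to RR^!RE\to RE$ is the identity. Hence the cone of its second arrow is $RSE$. Thus $RSE\simeq T_{V_1}\cdots T_{V_\mu}RE$, and we apply \ref{F4} again.
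\end{proof}

\section{Autoequivalences for two variables}

Here we prove Theorem~\ref{thm1}. In \S\ref{s:order} we choose the order in which the objects $\Delta_a$ will be added. In \S\ref{s:rebuild} we use this order to attach a mapping class to an autoequivalence. In \S\ref{s:kernel} we show that the mapping class is trivial only for shifts. In \S\ref{s:monodromy} we construct autoequivalences from loops in $\UU$.

\subsection{Ordering the collection}\label{s:order}

Call two distinct indices \emph{adjacent} if there is a nonzero morphism between the corresponding objects in either direction. We refer to the first coordinate of an index as its row. Enumerate $I$ as $d_1,\dots,d_\mu$ in four stages:
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item the first two rows of $\Pi$, in the order $(1,1),(2,1),(1,2),(2,2),(1,3),\dots$;
\item the rows $3,\dots,p-1$ of $\Pi$ in turn, each by increasing second coordinate;
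\item the indices outside $\Pi$ that are adjacent to two indices;
\item the indices outside $\Pi$ that are adjacent to one index.
\end{enumerate}
Let $\TT_t$ be the subcategory generated by $\Delta_{d_1},\dots,\Delta_{d_t}$. We have semiorthogonal decompositions
\begin{equation}\label{eq:flag}
\TT_t=\langle\TT_{t-1},\Delta_{d_t}\rangle\ \text{ if }d_t\in\Pi,\qquad
\TT_t=\langle\Delta_{d_t},\TT_{t-1}\rangle\ \text{ if }d_t\notin\Pi .
\end{equation}
We abbreviate $\LL_{\Delta_b}$ to $\LL_b$. We say that $E$ and $E'$ are \emph{linked} if $\chi(E,E')+\chi(E',E)$ is odd. A family of objects is \emph{connected} if this relation makes it a connected graph. By Proposition~\ref{p:curves}(b), the curves of linked exceptional objects intersect.

\begin{lemma}\label{l:star}
In the exceptional collection $(\LL_{11}\Delta_{12},\LL_{11}\Delta_{21},\Delta_{11},\Delta_{22})$, the three pairs that contain $\Delta_{11}$ have one-dimensional morphism spaces. The other three pairs are orthogonal.
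\end{lemma}

\begin{proof}
Mutation preserves the dimension of the morphism space of a pair. It also preserves the orthogonality of $\Delta_{12}$ and $\Delta_{21}$. The two mutated objects are orthogonal to $\Delta_{22}$ by Proposition~\ref{p:collection}(b).
\end{proof}

\begin{lemma}\label{l:order}
Let $t\ge5$, $d=d_t$ and $Y=\{d_1,\dots,d_{t-1}\}$. There are an index $b\in Y$ adjacent to $d$ and a family $\OO$ of $t-2$ exceptional objects such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item every member of $\OO$ is $\Delta_a$ or a mutation $\LL_b\Delta_a$ with $a\in Y$, and is orthogonal to $\Delta_d$;
\item $\OO\cup\{\Delta_b\}$ is a basis of $K_0(\TT_{t-1})/2$;
\item both $\OO$ and $\OO\cup\{\Delta_b\}$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_1\subset Y$ be the set of indices adjacent to $d$, and put $Y_0=Y\setminus Y_1$. The set $Y_1$ has a least element $b$ for the coordinatewise order, and $b$ is adjacent to its other elements. Define
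\[
\OO=\{\Delta_a\mid a\in Y_0\}\cup\{\LL_b\Delta_a\mid a\in Y_1,\ a\ne b\}.
\]
Then (a) follows from Proposition~\ref{p:collection}(b) and \eqref{eq:flag}. The class of $\LL_b\Delta_a$ modulo $2$ is $[\Delta_a]+[\Delta_b]$, which gives (b).

For (c), first note that $\Delta_b$ is linked to a member of $\OO$. Indeed, it is linked to each $\LL_b\Delta_a$, and if $Y_1=\{b\}$ then $b$ has a neighbour in $Y_0$. It remains to check that $Y_0$ is connected under adjacency, and that for each $a\in Y_1\setminus\{b\}$ some index in $Y_0$ is adjacent to exactly one of $a$ and $b$. We call such an index a \emph{witness} for $a$.

\smallskip\noindent\textit{Case 1: $d=(1,j)$ or $d=(i,1)$ lies in $\Pi$.} Here $Y_1=\{b\}$, and $Y_0$ is a rectangle of size at least $2\times2$ with one corner removed. It is connected.

\smallskip\noindent\textit{Case 2: $d=(i,j)$ with $i,j\ge2$.} Here $b=(i-1,j-1)$, and the other elements of $Y_1$ are $(i-1,j)$ and $(i,j-1)$. If $i=2$, then $j\ge3$ and $Y_0$ is a $2\times(j-2)$ rectangle. If $i\ge3$, then $Y_0$ contains the first row, and each of its elements is joined to that row within its own column. Witnesses for $(i-1,j)$ and $(i,j-1)$ are, respectively,
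\[
(i-1,j-2),\ (i,j-2)\quad\text{if }j\ge3,\qquad (i-2,2),\ (i-2,1)\quad\text{if }j=2 .
\]

\noindent\textit{Case 3: $d$ belongs to the third stage.} By symmetry we may take $d=(i,0)$, so that $Y_1=\{(i,1),(i+1,1)\}$. The set $\Pi\setminus Y_1$ is connected because $q\ge3$. Each index in $Y\setminus\Pi$ is adjacent to a pair of indices other than $Y_1$, so it has a neighbour in $\Pi\setminus Y_1$. The index $(i,2)$ is a witness.

\smallskip\noindent\textit{Case 4: $d$ belongs to the fourth stage.} Here $Y_1=\{b\}$ is a corner of $\Pi$. Different indices of this stage are adjacent to different corners. So each index in $Y\setminus\Pi$ has a neighbour in the connected set $\Pi\setminus\{b\}$.
\end{proof}

\subsection{Rebuilding the surface}\label{s:rebuild}

Fix $\Phi\in\Aut(\TT)$, and put $C_t=c(\Delta_{d_t})$ and $C'_t=c(\Phi\Delta_{d_t})$. Each of these two families of curves is a basis of $H_1(F)$, by Proposition~\ref{p:curves}(b). We will use the following consequence of Proposition~\ref{p:curves}(c):
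\begin{itemize}
\item[$(*)$] If $E$ is obtained from the objects $\Delta_a$ by mutations, then $c(E)$ is obtained from the curves $C_t$ by Dehn twists, and $c(\Phi E)$ is given by the same formula in the curves $C'_t$.
\end{itemize}

\begin{prop}\label{p:bands}
There are connected subsurfaces $F_4\subset\dots\subset F_\mu$ of $F$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the curves $C_1,\dots,C_t$ lie in $F_t$ and form a basis of $H_1(F_t)$;
\item for $t\ge5$, $F_t$ is the union of $F_{t-1}$ and one band, along which $C_t$ runs once;
\item for each $t$ there is an orientation-preserving embedding $g_t\colon F_t\to F$ with $g_t(C_s)$ isotopic to $C'_s$ for all $s\le t$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1 (the first four curves).} By Proposition~\ref{p:curves}(c), the four objects of Lemma~\ref{l:star} give a central curve and three disjoint curves that cross it once each. Let $F_4$ be a regular neighbourhood of their union. The images of these objects under $\Phi$ give a configuration of the same kind.

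Orient each central curve so that it meets its three neighbours in the order in which they are listed. This is possible because three points on a circle have only two cyclic orders. Orient the neighbours so that all crossings are positive. The two ribbon graphs are then isomorphic, which gives $g_4$. Undoing the two mutations and using $(*)$, we obtain (a) and (c) for $t=4$.

\smallskip\noindent\textit{Step 2 (one more band).} Suppose that $\Sigma=F_{t-1}$ and $g=g_{t-1}$ have been constructed. Both embeddings of $\Sigma$ in $F$ are injective on homology. So neither has a complementary disc, by Lemma~\ref{l:fill}(b).

Put $C_t$ in minimal position with $\partial\Sigma$, and $C'_t$ in minimal position with $\partial g(\Sigma)$. Neither curve lies in the corresponding subsurface, by linear independence in homology. Hence
\[
\alpha=C_t\cap\Sigma\qquad\text{and}\qquad\alpha'=g^{-1}(C'_t)
\]
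are systems of essential arcs in $\Sigma$. For each simple closed curve $\gamma\subset\Sigma$ we have
\[
i(\alpha,\gamma)=i(C_t,\gamma),\qquad i(\alpha',\gamma)=i(C'_t,g\gamma),
\]
as one sees by taking geodesic representatives.

Take $\OO$ and $b$ from Lemma~\ref{l:order}, and let $E\in\OO\cup\{\Delta_b\}$. By $(*)$, the curve $c(E)$ lies in $\Sigma$ and $g\,c(E)=c(\Phi E)$. By \eqref{eq:flag}, the objects $E$ and $\Delta_{d_t}$ form an exceptional pair in some order, and so do their images under $\Phi$. Proposition~\ref{p:curves}(c) therefore gives
\[
i(\alpha,c(E))=i(\alpha',c(E))=\begin{cases}0&\text{if }E\in\OO,\\1&\text{if }E=\Delta_b.\end{cases}
\]
By Lemma~\ref{l:arc}, each of $\alpha$ and $\alpha'$ is a single arc, and the two are isotopic.

After changing $g$ by an isotopy of $\Sigma$, we may assume that $\alpha=\alpha'$. The part of $C_t$ outside $\Sigma$ is one arc, and so is the part of $C'_t$ outside $g(\Sigma)$. Let $F_t$ be the union of $\Sigma$ and a band along the first of them. Since $F$ is oriented, $g$ extends to an embedding of $F_t$ which sends this band to a band along the second, and $C_t$ to $C'_t$.
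\end{proof}

\begin{prop}\label{p:class}
There is a unique $g_\Phi\in\Mod(F)$ with $g_\Phi(C_t)=C'_t$ for all $t$. It belongs to $Z(h)$.
\end{prop}

\begin{proof}
Both $F_\mu$ and $g_\mu(F_\mu)$ map isomorphically onto $H_1(F)$. By Lemma~\ref{l:fill}, their complements are collars of $\partial F$. So $g_\mu$ extends to a homeomorphism $g_\Phi$ of $F$.

A mapping class that fixes all the $C_t$ also fixes the four curves of Step~1. It is trivial by Lemma~\ref{l:rigid}. This proves uniqueness.

The object $S\Delta_{d_t}$ is obtained from our collection by mutations. By $(*)$ and Proposition~\ref{p:curves}(d),
\[
g_\Phi h(C_t)=g_\Phi\,c(S\Delta_{d_t})=c(\Phi S\Delta_{d_t})=c(S\Phi\Delta_{d_t})=hg_\Phi(C_t).
\]
Since this holds for all $t$, the same uniqueness argument gives $g_\Phi h=hg_\Phi$.
\end{proof}

\subsection{The kernel}\label{s:kernel}

\begin{prop}\label{p:kernel}
If $g_\Phi=1$, then $\Phi$ is a shift functor.
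\end{prop}

\begin{proof}
We first choose, for each $t\ge2$, an embedded arc $\alpha_t$ in $F$ that crosses $C_t$ once and misses $C_1,\dots,C_{t-1}$.

Extend the chain of Proposition~\ref{p:bands} downwards. Let $F_1$ be a neighbourhood of the central curve $C_1$ of Step~1, and obtain $F_2$, $F_3$, $F_4$ by adding bands along $c(\LL_{11}\Delta_{21})$, $c(\LL_{11}\Delta_{12})$ and $C_4$ in turn. The first two of these curves differ from $C_2$ and $C_3$ by a twist supported in $F_1$. So parts (a) and (b) of that proposition hold for all $t\ge2$. Now take a cocore of the $t$-th band and extend its ends to $\partial F$ outside $F_t$. This is possible by Lemma~\ref{l:fill}(b), and gives $\alpha_t$.

Put $H_t=\Homb(\alpha_t,R(-))$. By Proposition~\ref{p:curves}(a), this cohomological functor vanishes on $\TT_{t-1}$, and $H_t(\Delta_{d_t})$ is one-dimensional. In view of \eqref{eq:flag}, an object of $\TT_t$ lies in $\TT_{t-1}$ if and only if it is killed by $H_t$.

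The object $\Phi\Delta_{d_s}$ has the curve $C_s$, so it is killed by $H_t$ for all $t>s$. Descending induction on $t$ shows that it lies in $\TT_s$. We now use induction on $s$. If $\Phi(\TT_{s-1})=\TT_{s-1}$, then $\Phi\Delta_{d_s}$ lies in the same orthogonal to $\TT_{s-1}$ in $\TT_s$ as $\Delta_{d_s}$ does. It is therefore a shift of $\Delta_{d_s}$, and $\Phi(\TT_s)=\TT_s$. Lemma~\ref{l:shift} finishes the proof.
\end{proof}

\subsection{The monodromy of the mirror family}\label{s:monodromy}

The curves $\{f'=1\}$ with $f'\in\UU$ form a locally trivial family, and $h$ acts on all of them. This gives a homomorphism $\pi_1(\UU)\to Z(h)$.

\begin{lemma}\label{l:centralizer}
This homomorphism is surjective, and $Z(h)/\langle h\rangle\simeq M_{r,o}$.
\end{lemma}

\begin{proof}
The map $h$ has order $N$, and $F/\langle h\rangle$ is the orbifold $\mathbb{P}(q',p')\setminus\{f=0\}$. Since $\chi(F)<0$, the theorem of Birman--Hilden and Maclachlan--Harvey \cite{BH,MH} applies. It says that every element of $Z(h)$ is represented by a homeomorphism commuting with $h$, and that passing to the quotient embeds $Z(h)/\langle h\rangle$ in the mapping class group of this orbifold.

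Such a homeomorphism preserves the orders of the cone points, and these orders are distinct. It also preserves the angle by which $h$ rotates each puncture of $F$. There is one puncture over each zero of $f$. A local coordinate at it is multiplied by $\zeta^{-p'}$ if the zero is $u=0$, by $\zeta^{-q'}$ if it is $v=0$, and by $\zeta^{-1}$ otherwise. Since $p'$ and $q'$ are coprime and less than $N$, each orbifold point of $\mathbb{P}(q',p')$ is fixed, whether or not it is a zero of $f$. Thus $Z(h)/\langle h\rangle$ is a subgroup of $M_{r,o}$.

The space $\UU$ is a $\CC^*$-bundle over the space of unordered $r$-tuples of distinct points on a sphere with $o$ points removed. The fundamental group of the base maps onto $M_{r,o}$, because $M_{0,o}$ is trivial for $o\le2$ \cite[Chapter~9]{FM}. The loop in the fibre maps to $h^{\pm1}$. Both claims follow.
\end{proof}

\begin{prop}\label{p:realize}
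A loop in $\UU$ with monodromy $g$ induces an autoequivalence $\Psi_g$ of $\TT$ such that $c(\Psi_gE)=g\,c(E)$ for every exceptional object $E$.
\end{prop}

\begin{proof}
Consider the pairs $(f',\lambda)$, with $f'\in\UU$ and $\lambda$ a linear form, for which $f'+\lambda$ has $\mu$ distinct critical values. They form the complement of a proper algebraic subset of $\UU\times\CC^2$. So our loop is homotopic to one that lifts to a loop of Morsifications.

Transporting the vanishing paths along this lift shows that $(gV_1,\dots,gV_\mu)$ is a distinguished basis of vanishing cycles for the original Morsification. It is therefore obtained from $(V_1,\dots,V_\mu)$ by Hurwitz moves \cite{AGV}. Apply the corresponding mutations to the objects of $\cA$. By Proposition~\ref{p:curves}(c), we get a full exceptional collection $(E_1,\dots,E_\mu)$ with $c(E_s)=gV_s$.

The curves $V_s$ and $gV_s$ all admit gradings, and each of the two families is a basis of $H_1(F;\ZZ)$. Hence $g$ preserves the homotopy class of the line field that defines the grading of $F$. So it induces an autoequivalence of $\WW$. After tensoring with a suitable rank one local system on $F$, we get an $A_\infty$-autoequivalence $G$ that acts on curves by $g$ and satisfies $G(V_s)\simeq RE_s$ up to shifts. We absorb these shifts into the objects $E_s$.

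The functor $G$ identifies $\cA$ with the directed subcategory on $RE_1,\dots,RE_\mu$. By \eqref{eq:les}, $R$ identifies the full subcategory on $E_1,\dots,E_\mu$ with the same directed subcategory. Together they give an autoequivalence $\Psi_g$ with $R\Psi_g\simeq GR$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1} and examples}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Phi\in\Aut(\TT)$. By Proposition~\ref{p:class} and Lemma~\ref{l:centralizer}, the class $g=g_\Phi$ is the monodromy of a loop in $\UU$. The autoequivalence $\Psi_g^{-1}\Phi$ has trivial mapping class, so it is a shift by Proposition~\ref{p:kernel}. Thus $\Phi$ is induced by this loop, up to shift.

It follows that $c(\Phi E)=g_\Phi\,c(E)$ for all exceptional objects $E$. Hence $\Phi\mapsto g_\Phi$ is a homomorphism $\Aut(\TT)\to Z(h)$. Its kernel consists of the shifts, and it is surjective by Lemma~\ref{l:centralizer} and Proposition~\ref{p:realize}. It takes $S$ to $h$ by Proposition~\ref{p:curves}(d). The central extension is the one from Lemma~\ref{l:centralizer}.
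\end{proof}

\begin{example}
Let $w=x^p+y^q$, so that $r=\gcd(p,q)$. If $p=q$, then $M_{r,o}$ is the mapping class group of the sphere with $p$ punctures. If $p$ is a proper divisor of $q$, it is the braid group on $p$ strands modulo its centre. If neither exponent divides the other, it is the braid group of the annulus on $r$ strands modulo its centre.
\end{example}

\begin{example}
The polynomials $x^3+y^3$, $x^3+y^4$, $x^3+xy^3$ and $x^3+y^5$ give the Dynkin types $D_4$, $E_6$, $E_7$ and $E_8$. For them Theorem~\ref{thm1} yields groups $\Autb$ of orders $18$, $12$, $9$ and $15$, in agreement with \cite{MY}.
\end{example}

\section{Brieskorn--Pham polynomials}\label{s:bp}

In this section we prove Theorem~\ref{thm2}. By \cite{FU}, the category $\TT_{p_1,\dots,p_n}$ is the tensor product of the categories $\TT_{p_i}\simeq D^b(A_{p_i-1})$. The object $\kk$ is the product of the residue fields, and the grading shift $(\x_i)$ acts on the $i$-th factor.

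If $\TT'$ is the product of some of the factors, then $\Phi'\mapsto\Phi'\otimes\id$ defines a homomorphism
\begin{equation}\label{eq:inject}
\Autb(\TT')\to\Autb(\TT_{p_1,\dots,p_n}).
\end{equation}
It is injective, because $\Phi'\otimes\id$ restricts to $\Phi'$ on the subcategory $\TT'\otimes\kk$.

\subsection{Splitting off a coprime exponent}

Put $\TT=\TT_{p_1,\dots,p_n}$ and $\TT'=\TT_{p_1,\dots,p_{n-1}}$. Let $L'\subset L$ be the subgroup generated by $\x_1,\dots,\x_{n-1}$. It has index $p_n$. For $j\in\ZZ/p_n$, let
\[
\TT^j=\TT'\otimes\kk(j\x_n).
\]
This is the thick subcategory generated by the objects $\kk(l+j\x_n)$ with $l\in L'$. We have a semiorthogonal decomposition $\TT=\langle\TT^0,\TT^{-1},\dots,\TT^{2-p_n}\rangle$. For $X\in\TT^j$ and $X'\in\TT^{j'}$, the K\"unneth formula shows that
\begin{equation}\label{eq:support}
\{s\in\ZZ/p_n\mid\Homb(X,X'(s\x_n))\ne0\}\ \text{ is either }\ \varnothing\ \text{ or }\ \{j-j',\,j-j'-1\}.
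\end{equation}

\begin{lemma}\label{l:slice}
An indecomposable object $X\in\TT$ with $\Hom(X,X(\x_n))=0$ lies in one of the subcategories $\TT^j$.
\end{lemma}

\begin{proof}
Represent $X$ by a maximal Cohen--Macaulay module over the ring $A=\CC[x_1,\dots,x_n]/(w)$. Multiplication by $x_n$ is injective on this module, and it is zero in $\TT$ by assumption. So $X$ is a direct summand of $X/x_nX$ in $\TT$.

The quotient $X/x_nX$ is a module over $A'=A/(x_n)$. Since $A'$ is graded by $L'$, this module splits into pieces indexed by the cosets of $L'$ in $L$. The ring $A'$ is a perfect $A$-module, and its graded singularity category $\TT'$ is generated by the shifts of $\kk$. Hence each piece lies in one of the $\TT^j$. As $X$ is indecomposable, it is a summand of one piece.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of (a)]
Choose an integer $e$ that is divisible by $p_1,\dots,p_{n-1}$ and congruent to $-1$ modulo $p_n$. By \eqref{eq:serre}, $S^e$ equals $(\x_n)$ up to shift. Therefore $(\x_n)$ commutes with every $\Phi\in\Aut(\TT)$.

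We have $\Hom(\kk,\kk(\x_n))=0$ by \eqref{eq:support}, since $p_n\ge3$. Lemma~\ref{l:slice} then shows that for each $l\in L'$ the object $\Phi(\kk(l))$ lies in some $\TT^{j(l)}$. Suppose that $\Homb(\kk(l),\kk(l'))\ne0$. Applying \eqref{eq:support} to these objects and to their images gives
\[
\{0,-1\}=\{0,-1\}+j(l)-j(l')\quad\text{in }\ZZ/p_n .
\]
As $p_n\ge3$, this forces $j(l)=j(l')$. The graph of nonzero morphisms between the objects $\kk(l)$ is connected, so $j(l)$ is constant.

After composing $\Phi$ with a power of $(\x_n)$, we thus have $\Phi(\TT^0)\subset\TT^0$. Then $\Phi(\TT^j)\subset\TT^j$ for all $j$. The semiorthogonal decomposition shows that these inclusions are equalities. Let $\Phi'$ be the induced autoequivalence of $\TT'\simeq\TT^0$. The functor $(\Phi'\otimes\id)^{-1}\Phi$ fixes $\kk(l)$ for $l\in L'$ and commutes with $(\x_n)$. So it fixes $\kk(l)$ for all $l\in L$, and it is the identity by Lemma~\ref{l:shift}.

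Hence $\Autb(\TT)$ is generated by the image of \eqref{eq:inject} and the central element $(\x_n)$. The power $(j\x_n)$ preserves $\TT^0$ only if $p_n$ divides $j$, and $(p_n\x_n)\simeq[2]$. This gives the product decomposition.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that the condition on the exponents holds. Part (a) reduces the claim to the categories $\TT_p$ and $\TT_{3,3}$. These are of Dynkin type, so their groups $\Autb$ are finite \cite{MY}.

Now suppose that the condition fails. If some pair of exponents $(p,q)\ne(3,3)$ has a common factor, then $r+o\ge4$ for $x^p+y^q$. Indeed, $r=\gcd(p,q)$, and we have $o=2$ when $r=2$ and $o\ge1$ when $r=3$. So $M_{r,o}$ is infinite, and $\Autb(\TT_{p,q})$ is infinite by Theorem~\ref{thm1}.

Otherwise at least three exponents are equal to $3$. The category $\TT_{3,3,3}$ is the derived category of a weighted projective line \cite{Ue}. Tensoring with an ample line bundle gives an element of infinite order in $\Autb(\TT_{3,3,3})$. In both cases we conclude by the injectivity of \eqref{eq:inject}.
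\end{proof}

\appendix

\section{Curves and arcs on surfaces}

We collect here the topological lemmas used in Section~3. Throughout, $\Sigma$ is a compact connected oriented surface with nonempty boundary and $\chi(\Sigma)<0$.

\begin{lemma}\label{l:fill}
Let $K$ be a compact connected subsurface of the interior of $\Sigma$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $H_1(K)\to H_1(\Sigma)$ is surjective, then every complementary component of $K$ is a disc or a collar of a boundary circle of $\Sigma$.
\item If this map is injective, then every complementary component meets $\partial\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the closure of a complementary component.

(a) We have $H_1(\Sigma,K)=0$, so $H_1(D,D\cap K)=0$ by excision. Hence $D\cap K$ is a single circle which generates $H_1(D)$. So $D$ is a disc or an annulus of the stated kind.

(b) If $D$ missed $\partial\Sigma$, then $\partial D$ would be a union of boundary circles of $K$ that is null-homologous in $\Sigma$, and hence in $K$. It would then be all of $\partial K$, and $\Sigma=K\cup D$ would be closed.
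\end{proof}

In particular, a family of curves \emph{fills} $\Sigma$ if its union is connected and its classes span $H_1(\Sigma)$. Every arc disjoint from such a family is parallel to the boundary.

\begin{lemma}\label{l:arc}
Let $\gamma_1,\dots,\gamma_k,\beta$ be simple closed curves whose classes form a basis of $H_1(\Sigma)$. Assume that, in minimal position, both $\bigcup\gamma_j$ and $\beta\cup\bigcup\gamma_j$ are connected. Let $\alpha$ be a system of disjoint essential arcs with $i(\alpha,\beta)=1$ and $i(\alpha,\gamma_j)=0$ for all $j$. Then $\alpha$ is a single arc, and these conditions determine it up to isotopy.
\end{lemma}

\begin{proof}
Choose a hyperbolic metric with geodesic boundary. Represent the curves by geodesics and the arcs by geodesics orthogonal to the boundary. The curves fill $\Sigma$, so every component of $\alpha$ meets one of them. Hence $\alpha$ is a single arc. It is nonseparating, because it meets $\beta$ once.

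Let $\Sigma_\alpha$ be the connected surface obtained by cutting along $\alpha$. The space $H_1(\Sigma_\alpha)$ has dimension $k$, so the curves $\gamma_j$ fill $\Sigma_\alpha$. Let $\alpha'$ be another arc with the same intersection numbers. Its pieces in $\Sigma_\alpha$ miss the $\gamma_j$, so they can be pushed into a collar of $\partial\Sigma_\alpha$. Thus $\alpha'$ can be moved into a regular neighbourhood of $\alpha\cup\partial\Sigma$. Being essential, it lies in the component that contains $\alpha$, which is a pair of pants.

An essential arc in a pair of pants is determined by the boundary circles on which it ends. If both ends of $\alpha$ lie on one circle, then this is the only circle of the pair of pants that belongs to $\partial\Sigma$. So $\alpha'$ is isotopic to $\alpha$. If $\alpha$ joins two circles, then $\alpha'$ must join them too. Otherwise it would cut off an annulus from $\Sigma$, which is impossible since $i(\alpha',\beta)=1$.
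\end{proof}

\begin{lemma}\label{l:rigid}
Suppose that a finite family of curves fills $\Sigma$. Suppose also that it contains a curve $\beta$ and three disjoint, pairwise non-isotopic curves that meet $\beta$ once each. Then a mapping class that fixes every curve of the family is trivial.
\end{lemma}

\begin{proof}
The stabilizer of a finite filling family is finite. So the mapping class has finite order, and it is represented by an isometry of some hyperbolic metric \cite[Chapter~7]{FM}. This isometry preserves the geodesic $\beta$ and fixes the three intersection points on it. It therefore fixes $\beta$ pointwise. Since it preserves the orientation, it is the identity.
\end{proof}

\end{document}
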